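# All linear relations among hermitian representation densities, and a conjecture of Cho

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho proved linear relations among the densities $\alpha(A,B)$ of unramified hermitian forms, valid when $A$ and $B$ have the same size and $B\equiv0 \pmod\pi$. We prove a one-parameter identity that holds for every $B$ and for $A$ of any size at least that of $B$. It gives Cho's theorem when the parameter is $0$. We then determine all linear relations among the functions $\alpha(A,\cdot)$ on any invariant set defined by congruence conditions. The generators are explicit products. Finally, we express the vertical part of the derived local density as an explicit sum over vertex lattices, in every dimension. In dimension four this proves the conjecture at the end of Cho's paper.

## 1. Introduction

### 1.1 Notation

Let $F$ be a nonarchimedean local field of any residue characteristic, with uniformizer $\pi$ and residue field $\mathbb F_q$. Let $E/F$ be the unramified quadratic extension and $O=O_E$. Put
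$$Q=-q,\qquad (z;y)_k=\prod_{i=0}^{k-1}(1-zy^i),\qquad (Q)_k=(Q;Q)_k,\qquad \mu_k=(-1)^kq^{k(k-1)},$$
$$\kappa(a,d,e)=Q^{ae}\,\frac{(Q)_{a+2d+e}}{(Q)_a\,(Q)_e\,(Q^2;Q^2)_d}.$$

A *lattice* is a nondegenerate hermitian $O$-lattice. It has a Gram matrix $A_\xi=\operatorname{diag}(\pi^{\xi_1},\dots,\pi^{\xi_m})$. The $\xi_i$ are its *invariants*, and their sum is $\operatorname{val}L$. The lattice is *integral* if all $\xi_i\ge0$.

Let $\mathcal H_n$ be the additive group of $n\times n$ hermitian matrices over $O$, and let $X_n$ be the set of nonsingular ones. For $m\ge n\ge 1$, $A\in X_m$ and $B\in X_n$, the representation density is
$$\alpha(A,B)=\lim_{k\to\infty}q^{-kn(2m-n)}\,\#\{X\in M_{m,n}(O/\pi^k):{}^t\bar XAX\equiv B \bmod \pi^k\}.$$

We write linear combinations of lattices as polynomials. Let $\mathcal R=\mathbb Q[u_0,u_1,\dots]$, and let $\mathcal R^m$ be its homogeneous part of degree $m$. An integral lattice $L$ with invariants $\xi$ has class $[L]=u_\xi=u_{\xi_1}\cdots u_{\xi_m}$. For $m\ge n$ and $B\in X_n$, define a linear form on $\mathcal R^m$ by
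$$\langle u_\xi,B\rangle=Q^{-n(\xi_1+\dots+\xi_m)}\,\alpha(A_\xi,B).$$
For $\Omega\subset X_n$, the space of *relations on $\Omega$* is
$$\operatorname{Rel}^m(\Omega)=\{f\in\mathcal R^m:\langle f,B\rangle=0\text{ for all }B\in\Omega\}.$$

### 1.2 Previous results

Put
$$C_s=\prod_{i=0}^{s-1}(u_0-Q^iu_1)-\prod_{i=0}^{s-1}(Q^iu_2-u_1).$$
In this notation, Cho's main theorem [C, Theorems 1.1 and 2.5] is the following.

> Let $F/\mathbb Q_p$ be finite with $p$ odd, let $1\le s\le n$, and let $w$ be a monomial of degree $n-s$ in $u_1,u_2,\dots$. Then $C_sw\in\operatorname{Rel}^n(\pi X_n)$.

Böcherer–Hironaka–Sato [BHS] for quadratic forms, and Hironaka [H, Theorem 2.1] for quaternion hermitian forms, found bases for the span of certain families of densities. There $B$ ranges over all integral forms. Later work on special cycles gives recursions of other kinds, for primitive derived densities [CHZ] and for weighted densities [CHLZ]. I know of no earlier determination of the relations on a general congruence set.

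Li and Zhang [LZ] proved the Kudla–Rapoport conjecture. They describe the vertical part of the special $1$-cycles explicitly in dimension three [LZ, Theorem 5.4.1]. Cho conjectured a vertex lattice formula in dimension four [C, Conjecture 3.5] and checked it in examples.

### 1.3 New results

The first theorem removes the hypotheses $B\in\pi X_n$ and $m=n$. For an indeterminate $T$, put
$$\Theta_s(T)=\sum_{a+2d+e=s}\kappa(a,d,e)\,Q^{\binom e2}\,T^a\,(T;Q)_e\,(Q^{2e}T^2;Q^2)_d\;u_0^a\,u_1^{2d}\,u_2^e .$$

**Theorem A.** *Let $m\ge n$ and $0\le s\le m$, and let $w$ be a monomial of degree $m-s$ in $u_1,u_2,\dots$. For every $B\in X_n$,*
$$T^{\operatorname{rank}(B\bmod\pi)}\,\langle u_0^sw,B\rangle=\langle\Theta_s(T)\,w,B\rangle .$$

The polynomial $\Theta_s(0)$ does not involve $u_0$. Thus the case $T=0$ solves Cho's recursion in closed form. In [C] this is done case by case for $n\le4$.

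Next fix $N\ge0$. For $B\in\mathcal H_n$ put $\mathbf s(B)=(s_0,\dots,s_{N-1})$, where $s_i$ is the number of elementary divisors of $B$ equal to $\pi^i$. This depends only on $B\bmod\pi^N$, and it lies in
$$\mathcal S=\{\mathbf s\in\mathbb Z_{\ge0}^N: \textstyle\sum s_i\le n\}.$$
The $GL_n(O)$-stable subsets of $X_n$ defined by conditions modulo $\pi^N$ are exactly the sets
$$\Omega=\{B\in X_n:\mathbf s(B)\in\Sigma\},\qquad \Sigma\subset\mathcal S.$$
For $\mathbf s\in\mathcal S$ put
$$\Delta_{\mathbf s}=\prod_{i=0}^{N-1}\ \sum_{a+2d+e=s_i}\kappa(a,d,e)\,\mu_{d+e}\,q^{2(d+e)(s_0+\dots+s_{i-1})}\,u_i^a\,u_{i+1}^{2d}\,u_{i+2}^e .$$

**Theorem B.** *Let $m\ge n$, and let $N$ and $\Sigma$ be arbitrary.*

1. *The space $\operatorname{Rel}^m(\Omega)$ is spanned by the polynomials of degree $m$ of the following two kinds:*
   - **(R1)** *$w\prod_{c=0}^{n}(u_{a_c}-Q^cu_{a_c+1})$, where $0\le a_0\le\dots\le a_n$ and $w$ is any monomial;*
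   - **(R2)** *$w\,\Delta_{\mathbf s}$, where $\mathbf s\in\mathcal S\setminus\Sigma$ and $w$ is a monomial in $u_N,u_{N+1},\dots$.*
2. *As $A$ runs over the equivalence classes in $\Omega$, the functions $\alpha(A\oplus\pi^N1_{m-n},\cdot)$ on $\Omega$ form a basis of the span of all the functions $\alpha(A',\cdot)|_\Omega$ with $A'\in X_m$.*

The special case $N=0$ of part 2 is the analogue of the results of [BHS] and [H], and I do not claim it as new.

**Corollary 1.** *For every $m\ge n$, the space $\operatorname{Rel}^m(\pi X_n)$ is spanned by (R1) and the polynomials $C_sw$ of degree $m$, where $s\ge1$ and $w$ is a monomial in $u_1,u_2,\dots$. For $m=n$, Cho's relations form a basis. For $m>n$, the $C_sw$ alone do not span.*

For the last result, let $V$ be the hermitian space of dimension $n$ whose full-rank lattices have odd valuation. Write $h(x)=(x,x)$. For an integral lattice $L$, let $t(L)$ be its number of positive invariants. The derived local density of a full-rank lattice $L\subset V$ is given by the Cho–Yamauchi formula [LZ, Corollary 3.5.3]:
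$$\partial\mathrm{Den}(L)=\sum_{L'\supset L\text{ integral}}(Q)_{t(L')-1}.$$

For a lattice $P\subset V$ of rank $n-1$ and $x\notin P_E=P\otimes E$, put
$$D_P(x)=\sum_{\substack{L'\text{ integral},\ x\in L'\\ L'\cap P_E=P}}(Q)_{t(L')-1}.$$
For $L^\flat$ of rank $n-1$ and $x\notin L^\flat_E$, we then have
$$\partial\mathrm{Den}(L^\flat+Ox)=\sum_P D_P(x),\tag{1}$$
where $P$ runs over the integral lattices with $L^\flat\subset P\subset L^\flat_E$. The terms with $t(P)\ge2$ form the *vertical part*.

A *vertex lattice* is a full-rank lattice $\Lambda\subset V$ with all invariants in $\{0,1\}$. Its *type* $t(\Lambda)$ is odd. Put
$$c_\Lambda(x)=\mathbf 1[h(x)\in O_F]\,\mathbf 1_{\Lambda^\vee}(x)-q^{t(\Lambda)-1}\mathbf 1_\Lambda(x).$$

**Theorem C.** *Let $P\subset V$ be integral of rank $n-1$, with $t(P)\ge2$. For every $x\in V\setminus P_E$,*
$$D_P(x)=(Q)_{t(P)-2}\sum_{\Lambda\supset P}Q^{\,t(\Lambda)(t(\Lambda)-3)/2}\,c_\Lambda(x).$$
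*The sum is over vertex lattices, and it is finite.*

Cho's conjecture follows from the case where $n=4$ and $x$ is orthogonal to $L^\flat$ with large valuation. See Corollary 2.

**Sources of the methods.** Möbius inversion over sublattices is the classical device behind primitive densities; see [K] and [HSY]. The use of Gauss sums to study linear independence follows [BHS] and [H]. Lemma 1(b) is a numerical form of the Solomon–Tits theorem. After Fourier transform, the products (R1) become polynomials vanishing on monotone sequences, of the kind studied by Hegedüs and Rónyai [HR].

## 2. Preliminaries

We use the finite and infinite forms of the $q$-binomial theorem:
$$\sum_k\binom{d}{k}_y(-1)^ky^{\binom k2}z^k=(z;y)_d,\qquad \sum_{k\ge0}\frac{\prod_{i=0}^{k-1}(a-y^ib)}{(y;y)_k}z^k=\frac{(bz;y)_\infty}{(az;y)_\infty}.\tag{2}$$
Infinite products are used only to prove identities between rational functions of $Q$. Such identities may be checked for $|Q|<1$.

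Fix an additive character $\psi$ of $F$ with conductor $O_F$. Give $O_F$ and $O$ volume $1$. We use the standard integrals
$$\int_{O_F^\times}\psi(b\epsilon)\,d\epsilon=\mathbf 1[b\in O_F]+Q^{-1}\mathbf 1[\pi b\in O_F],\qquad \int_O\psi(bz\bar z)\,dz=Q^{\min(0,\operatorname{val}b)}.\tag{3}$$
The second follows from the first by summing over $\operatorname{val}z$, since the norm is surjective on units.

### 2.1 Finite hermitian spaces

For a vector space $W$ over $\mathbb F_{q^2}$, put $\mu(W)=\mu_{\dim W}$. By (2), $\mu(W'/W)$ is the Möbius function of the poset of subspaces. Also
$$\mu_{i+j}=\mu_i\mu_jq^{2ij}.\tag{4}$$
If $W$ carries a hermitian form, $\operatorname{rk}W$ denotes the rank of the form. "Isotropic" means totally isotropic.

**Lemma 1.** *Let $\bar U$ be a nondegenerate hermitian space of dimension $s=a+2d+e$ over $\mathbb F_{q^2}$.*

*(a) The number of subspaces $W\subset \bar U$ of rank $a$ with radical of dimension $d$ is $\kappa(a,d,e)$.*

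*(b) Let $Z$ be a hermitian space of dimension $k$. The sum of $\mu(R)$ over the isotropic subspaces $R\subset Z$ is $Q^{\binom k2}$ if $Z$ is nondegenerate, and $0$ otherwise.*

*(c) For $W$ as in (a),*
$$\gamma(W):=\sum_{W\subset W'\subset\bar U}\mu(W'/W)\,T^{\operatorname{rk}W'}=Q^{\binom e2}\,T^a\,(T;Q)_e\,(Q^{2e}T^2;Q^2)_d .$$

*Proof.* (a) We use two classical counts. The unitary group in dimension $k$ has order $Q^{\binom k2}(Q)_k$. The number of isotropic $d$-dimensional subspaces of $\bar U$ is
$$\frac{(Q)_s}{(Q)_{s-2d}(Q^2;Q^2)_d}.$$
Choose the radical $R$ first, and then the nondegenerate subspace $W/R\subset R^\perp/R$. By Witt's theorem, the second choice can be made in $Q^{ae}(Q)_{a+e}/((Q)_a(Q)_e)$ ways. The product of the two counts is $\kappa(a,d,e)$.

(b) Write $\sigma_k$ for the sum in the nondegenerate case. By the count of isotropic subspaces and (2),
$$\sum_k\frac{\sigma_kz^k}{(Q)_k}=\frac{(z^2;Q^2)_\infty}{(z;Q)_\infty}=(-z;Q)_\infty=\sum_k\frac{Q^{\binom k2}z^k}{(Q)_k}.$$
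If $Z$ is degenerate, fix a line $l$ in its radical and group the $R$ according to $R+l$. A group with $\dim(R+l)=i+1$ contributes $\mu_{i+1}+q^{2i}\mu_i=0$.

(c) First suppose $W=0$, so that $s=e$. A subspace of rank $i$ whose radical $R$ has dimension $j$ can be written as $Y_0\perp R$, with $Y_0$ nondegenerate, in $q^{2ij}$ ways. By (4), we may therefore sum $\mu(Y_0)\mu(R)T^{\dim Y_0}$ over nondegenerate $Y_0$ and isotropic $R\subset Y_0^\perp$. By (a) and (b),
$$\gamma(0)=\sum_i\kappa(i,0,e-i)\,\mu_i\,Q^{\binom{e-i}2}T^i=Q^{\binom e2}\sum_i\binom ei_Q(-1)^iQ^{\binom i2}T^i=Q^{\binom e2}(T;Q)_e.$$

In general, a nondegenerate $a$-dimensional subspace of $W$ splits off from every $W'$ and contributes the factor $T^a$. So assume $a=0$, and put $Z=W^\perp/W$. This space is nondegenerate of dimension $e$.

To $W'\supset W$ attach the subspace $Y=(W'\cap W^\perp)/W$ of $Z$, of dimension $c$, and the image of $W'$ in $\bar U/W^\perp$, of dimension $b$. Each such pair of subspaces arises from exactly $q^{2b(e-c)}$ subspaces $W'$.

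Choose a complement $C$ of $W'\cap W^\perp$ in $W'$. The radical of $W'$ consists of the vectors in the preimage of $\operatorname{rad}Y$ that are orthogonal to $C$. The pairing between $W$ and $C$ has rank $b$, so this radical has dimension $d+\dim\operatorname{rad}Y-b$. Hence $\operatorname{rk}W'=2b+\operatorname{rk}Y$. By (4),
$$\gamma(W)=\Big(\sum_b\binom db_{q^2}\mu_b\,(q^{2e}T^2)^b\Big)\Big(\sum_{Y\subset Z}\mu(Y)T^{\operatorname{rk}Y}\Big).$$
Apply (2) to the first factor and the case $W=0$ to the second. ∎

For a lattice $L$ and a subspace $W\subset\bar L=L/\pi L$, let $L_W$ be the preimage of $W$ in $L$.

**Lemma 2.** *If $U$ is unimodular and $W\subset\bar U$ is as in Lemma 1(a), then $[U_W]=u_0^au_1^{2d}u_2^e$.*

*Proof.* Write $W=W_0\perp R$, where $R$ is the radical. Write $\bar U=W_0\perp H\perp Z$, where $H\supset R$ has dimension $2d$. Since unimodular sublattices split off, this lifts to a decomposition $U=U_0\perp U_1\perp U_2$. Then $U_W=U_0\perp M\perp\pi U_2$, where $M$ is the preimage of $R$ in $U_1$. As $R$ is its own orthogonal complement in $H$, we have $M=\pi M^\vee$. So all invariants of $M$ equal $1$. ∎

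### 2.2 Densities as measures

Fix $n$. For an integral lattice $L$ of any rank, let $\mathrm{Gram}:L^n\to\mathcal H_n$ be the Gram matrix map, and let $dx$ be the Haar probability measure on $L^n$. Put
$$\nu_{[L]}=Q^{-n\operatorname{val}L}\,\mathrm{Gram}_*(dx).$$
Gram matrices add under orthogonal sums. So $f\mapsto\nu_f$ extends to a ring homomorphism from $\mathcal R$ to the signed measures on $\mathcal H_n$ under convolution.

**Lemma 3.** *(a) If $f\in\mathcal R^m$ with $m\ge n$, then $\nu_f=\langle f,B\rangle\,dB$, where $dB$ is the Haar probability measure.*

*(b) Let $M$ run over finitely many finite-index sublattices of $L$, with coefficients $b_M$. Put $f=\sum b_M[M]$ and $\varphi=\sum b_M\mathbf 1_{M^n}$. Then*
$$\nu_f=Q^{-n\operatorname{val}L}\,\mathrm{Gram}_*(\varphi\,dx).$$

*(c) For each character of $\mathcal H_n$ there are integers $y_1,\dots,y_n\ge0$ such that, for all $a\ge0$, the Fourier coefficient of $\nu_{u_a}$ at this character is $\prod_jQ^{-\max(a,y_j)}$.*

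*Proof.* (a) Let $L$ have rank $m\ge n$. Then $\det\mathrm{Gram}(x)$ is a nonzero polynomial in the $F$-coordinates of $x$, so $\nu_{[L]}$ gives no mass to singular matrices. The measure is $GL_n(O)$-invariant, and the orbits in $X_n$ are compact and open. So on each orbit it is a constant multiple of $dB$. Evaluating on $B+\pi^k\mathcal H_n$ for large $k$ shows that the constant is $\langle[L],B\rangle$.

(b) If $L/M$ has length $i$, then $\operatorname{val}M=\operatorname{val}L+2i$, and $M^n$ has volume $Q^{-2ni}$ in $L^n$. This proves the claim for one $M$, and the general case follows by linearity.

(c) Each character has the form $B\mapsto\psi(\operatorname{tr}YB)$, with $Y$ hermitian over $E$ and taken modulo $\mathcal H_n$. By $GL_n(O)$-invariance we may assume $Y=\operatorname{diag}(\pi^{-y_j})$ with $y_j\ge0$. By (3), the Fourier coefficient is $Q^{-na}\prod_jQ^{\min(0,a-y_j)}$. ∎

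## 3. Proof of Theorem A

Let $L=U\perp L'$, where $U$ is unimodular of rank $s$ and $[L']=w$. For $x\in L^n$, let $W_x\subset\bar U$ be the span of the images of the entries of $x$. The form on $L'$ is divisible by $\pi$, so $\mathrm{Gram}(x)\bmod\pi$ has rank $\operatorname{rk}W_x$. Möbius inversion gives
$$T^{\operatorname{rank}(\mathrm{Gram}(x)\bmod\pi)}=\sum_{W\supset W_x}\gamma(W)=\sum_{W\subset\bar U}\gamma(W)\,\mathbf 1_{(U_W\perp L')^n}(x).$$
By Lemma 3(a) and (b),
$$T^{\operatorname{rank}(B\bmod\pi)}\langle u_0^sw,B\rangle=\Big\langle\sum_W\gamma(W)[U_W]\,w,\ B\Big\rangle .$$
This holds at every $B\in X_n$, because both sides are locally constant there. By Lemmas 1 and 2, $\sum_W\gamma(W)[U_W]=\Theta_s(T)$. ∎

## 4. The classification of relations

### 4.1 A product formula

**Lemma 4.** *Let $L$ have exactly $s_i$ invariants equal to $i$ for $0\le i<N$, and no others. Then*
$$\Delta_{\mathbf s}=\sum_{W\subset\bar L}\mu(\bar L/W)\,[L_W].$$

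*Proof.* For any integral lattice $L$, put
$$\delta_L(y)=\sum_{W\subset \bar L}\mu(\bar L/W)\,y^{\operatorname{codim}W}[L_W].$$
Suppose $U$ has rank $s$ and all its invariants equal $i$. Lemmas 1 and 2, applied after rescaling the form, give
$$\delta_U(y)=\sum_{a+2d+e=s}\kappa(a,d,e)\,\mu_{d+e}\,y^{d+e}\,u_i^au_{i+1}^{2d}u_{i+2}^e .$$
By induction it suffices to prove
$$\delta_{U\perp L'}(y)=\delta_U(y)\,\delta_{L'}(q^{2s}y)\tag{5}$$
when all invariants of $L'$ exceed $i$. Rescale so that $i=0$, and write $L=U\perp L'$.

Fix $W_0\subset\bar U$ of codimension $j$ and $W'\subset\bar L'$ of codimension $j'$. There are $q^{2(s-j)j'}$ subspaces $W\subset\bar L$ that project onto $W_0$ and meet $\bar L'$ in $W'$. Each equals $(1+\phi)(W_0\oplus W')$ for some $O$-linear map $\phi:U\to L'$, extended by zero on $L'$.

We show that $1+\phi$ is congruent modulo $\pi$ to an isometry of $L$. The adjoint $\phi^*$ kills $U$ and maps $L'$ into $\pi U$. So $S=\phi-\phi^*$ satisfies $S^*=-S$, and modulo $\pi$ we have $S\equiv\phi$ and $S^2\equiv0$. Choose $\omega\in O$ with $\omega+\bar\omega=1$, and put
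$$g=(1+\omega S)(1-\bar\omega S)^{-1}\in GL(L).$$
Then $g^*g=1$ and $g\equiv1+\phi \pmod\pi$.

It follows that $[L_W]=[U_{W_0}][L'_{W'}]$. Finally, (4) gives
$$\mu_{j+j'}\,q^{2(s-j)j'}=\mu_j\,\mu_{j'}\,q^{2sj'},$$
which proves (5). ∎

### 4.2 Proof of Theorem B

**Step 1: (R1) holds on all of $X_n$.** Fix a character, take $y_j$ as in Lemma 3(c), and put $k(a)=\#\{j:y_j\le a\}$. The Fourier coefficient of $\nu_{u_a-Q^cu_{a+1}}$ is that of $\nu_{u_a}$ multiplied by $1-Q^{c-k(a)}$.

The map $c\mapsto k(a_c)$ is a nondecreasing self-map of $\{0,\dots,n\}$, so it has a fixed point. Hence one factor of (R1) has Fourier coefficient zero. As the character was arbitrary, the measure attached to (R1) is zero. Now apply Lemma 3(a).

**Step 2: (R2) holds on $\Omega$.** Take $L$ as in Lemma 4, and take $L'$ with $[L']=w$. On $(L\perp L')^n$, the function
$$\sum_{W\subset \bar L}\mu(\bar L/W)\,\mathbf 1_{(L_W\perp L')^n}$$
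is the indicator of the tuples whose projections generate $L$. Modulo $\pi^N$, the Gram matrix of such a tuple is equivalent to the direct sum of a Gram matrix of $L$ and a zero matrix. By Lemmas 3(b) and 4, the measure $\nu_{w\Delta_{\mathbf s}}$ is therefore supported on $\{B:\mathbf s(B)=\mathbf s\}$. This set is disjoint from $\Omega$.

**Step 3: the monomials $u_\eta u_N^{m-n}$ with $A_\eta\in\Omega$ are independent modulo $\operatorname{Rel}^m(\Omega)$.** Let $f\in\mathcal R^n$ be a linear combination of these $u_\eta$, and suppose $fu_N^{m-n}\in\operatorname{Rel}^m(\Omega)$.

Let $\chi$ be the indicator of $\{B\in\mathcal H_n:\mathbf s(B)\in\Sigma\}$. It is invariant under translation by $\pi^N\mathcal H_n$, and this subgroup supports $\nu_{u_N}$. Hence
$$0=\chi\cdot\big(\nu_f*\nu_{u_N^{m-n}}\big)=(\chi\,\nu_f)*\nu_{u_N^{m-n}}.$$
No Fourier coefficient of $\nu_{u_N}$ vanishes, so $\chi\nu_f=0$. That is, $f\in\operatorname{Rel}^n(\Omega)$.

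For $\eta,\lambda$ of length $n$, Lemma 3(a) shows that $\langle u_\eta,A_\lambda\rangle\neq0$ exactly when the lattice with invariants $\lambda$ embeds in the one with invariants $\eta$. This holds for $\lambda=\eta$, and between nonisometric lattices it forces $\sum\lambda_i>\sum\eta_i$. If $f\ne0$, choose $u_\eta$ occurring in $f$ with $\sum\eta_i$ minimal. Then $\langle f,A_\eta\rangle\ne0$, which is a contradiction.

**Step 4: modulo (R1), every element of $\mathcal R^m$ lies in $u_N^{m-n}\mathcal R^n$.** Fix $K\ge N$, and let $\mathcal R^m_K$ be the subspace of polynomials in $u_0,\dots,u_K$. Let $\mathcal Q_K$ be its quotient by the span of those polynomials (R1) that lie in it.

A monomial with at least $n+1$ factors among $u_1,\dots,u_K$ has the form $w\prod_{c=0}^nu_{a_c+1}$ with $a_0\le\dots\le a_n<K$. The corresponding relation (R1) rewrites it in terms of monomials with a smaller sum of indices. So $u_0^{m-n}\mathcal R_K^n$ spans $\mathcal Q_K$, and
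$$\dim\mathcal Q_K\le\dim\mathcal R^n_K.$$

On the other hand, multiplication by $u_N^{m-n}$ gives an injective map $\mathcal R^n_K\to\mathcal Q_K$. This follows from Step 1 and from Step 3 with $\Sigma=\mathcal S$. The map is therefore surjective. As $K$ is arbitrary, the claim follows.

**Step 5: modulo (R2) in degree $n$, the $u_\eta$ with $A_\eta\in\Omega$ span $\mathcal R^n$.** Define the *defect* of an integral lattice $M$ with invariants $\xi$ to be
$$\sum_i\max(N-\xi_i,0)=\operatorname{length}M/(M\cap\pi^NM^\vee).$$
It is additive under orthogonal sums.

Suppose $\mathbf s=\mathbf s(A_\eta)\notin\Sigma$. Write $u_\eta=[L]\,w$, with $L$ as in Lemma 4 and $w$ a monomial in $u_N,u_{N+1},\dots$. By Lemma 4, $u_\eta-w\Delta_{\mathbf s}$ is a linear combination of monomials $[M]w$ with $\pi L\subset M\subsetneq L$.

All invariants of $L$ are less than $N$, so $\pi^NL^\vee\subset\pi L$. Therefore $\pi^NL^\vee\subset M\cap\pi^NM^\vee$, and $M$ has smaller defect than $L$. Induction on the defect proves the claim.

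**Conclusion.** Let $\mathcal J$ be the span of (R1) and (R2) in degree $m$. Steps 1 and 2 give $\mathcal J\subset\operatorname{Rel}^m(\Omega)$. Multiplication by $u_N^{m-n}$ preserves the form (R2). So Steps 4 and 5 show that the monomials of Step 3 span $\mathcal R^m/\mathcal J$. Since they are independent modulo $\operatorname{Rel}^m(\Omega)$, both parts of the theorem follow. ∎

### 4.3 Proof of Corollary 1

Let $\theta$ be the $\mathbb Q[u_1,u_2,\dots]$-linear projection of $\mathcal R$ onto $\mathbb Q[u_1,u_2,\dots]$ defined by $\theta(u_0^s)=\Theta_s(0)$. By Theorem A, $f-\theta f\in\operatorname{Rel}^m(\pi X_n)$ for all $f\in\mathcal R^m$. Applying $\theta$ coefficientwise and using (2), we get
$$\theta\Big(\frac1{(u_0z;Q)_\infty}\Big)=\sum_{d,e}\frac{(u_1z)^{2d}}{(Q^2;Q^2)_d}\,\frac{Q^{\binom e2}(u_2z)^e}{(Q)_e}=\frac{(-u_2z;Q)_\infty}{(u_1z;Q)_\infty(-u_1z;Q)_\infty}.$$
Multiply by $(u_1z;Q)_\infty$ and compare coefficients of $z^s$ using (2). The result is $\theta(C_s)=0$, which recovers Cho's theorem. For $s\ge1$, the polynomial $C_s$ is monic of degree $s$ in $u_0$. So the $C_sw$ form a basis of $\ker\theta$.

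Let $f\in\operatorname{Rel}^m(\pi X_n)$. Then $\langle\theta f,\cdot\rangle$ vanishes on $\pi X_n$. It also vanishes off $\pi X_n$, because $\theta f$ does not involve $u_0$. By Theorem B with $\Omega=X_n$, the polynomial $\theta f$ is a combination of relations (R1). This proves the spanning statement.

If $m=n$, there are no relations (R1). If $m>n$, then $u_1^{m-n-1}\prod_{c=0}^n(u_1-Q^cu_2)$ is a relation outside $\ker\theta$. ∎

## 5. The vertical part of the derived density

### 5.1 An identity for vertex lattices

We need the analogue for overlattices of the case $T=0$ of Theorem A.

**Lemma 5.** *For every full-rank lattice $L\subset V$,*
$$\sum_{\Lambda\supset L\text{ vertex}}Q^{\binom{t(\Lambda)}2}=\mathbf 1[L\text{ is integral}].$$

*Proof.* If $L$ is not integral, the sum is empty. So assume that $L$ is integral. For an integral lattice $M$, let $\sigma(M)$ be the sum of $\mu(M'/M)$ over the integral $M'$ with $M\subset M'\subset\pi^{-1}M$.

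These $M'$ correspond to the isotropic subspaces of $(\pi^{-1}M\cap M^\vee)/M$ for the form $\pi(\ ,\ )\bmod\pi$. An orthogonal basis of $M$ shows that this space has dimension $t(M)$, and that it is nondegenerate exactly when $M$ is a vertex lattice.

By Lemma 1(b), the left side is therefore the sum of $\sigma(M)$ over integral $M\supset L$. Interchanging the sums gives
$$\sum_{M'\supset L\text{ integral}}\ \ \sum_{L+\pi M'\subset M\subset M'}\mu(M'/M).$$
The inner sum vanishes unless $L+\pi M'=M'$, that is, unless $M'=L$. In that case it equals $1$. ∎

### 5.2 Proof of Theorem C

Both sides vanish unless $P+Ox$ is integral, so assume that it is. Both sides are unchanged when $x$ is translated by $P$. A maximal unimodular summand of $P$ splits off from every integral lattice containing $P$. Passing to its orthogonal complement, we may assume
$$(P,P)\subset\pi O,\qquad t:=t(P)=n-1\ge2 .$$

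Let $\varphi$ be the indicator of
$$\{y\in V:(y,P)\subset O,\ h(y)\in O_F\}.$$
This set is compact. Indeed, the component of $y$ in $P_E$ lies in $P^\vee$, and this bounds the norm of its component in the anisotropic line $P^\perp$.

We use the Fourier transform
$$\hat\varphi(x)=\int_V\varphi(y)\,\psi(\operatorname{Tr}_{E/F}(x,y))\,dy$$
for the self-dual measure. A full-rank lattice $M$ then has volume $q^{-\operatorname{val}M}$, and $\hat{\mathbf 1}_M=q^{-\operatorname{val}M}\mathbf 1_{M^\vee}$. We will show that both sides of the theorem equal $(Q)_{t-2}\,(q^{-1}-\hat\varphi(x))$.

**Step 1: the sum over vertex lattices.** Every vertex lattice $\Lambda\supset P$ lies in the support of $\varphi$, hence in a fixed lattice $M_0$. Then $\pi M_0^\vee\subset\pi\Lambda^\vee\subset\Lambda\subset M_0$. So there are finitely many such $\Lambda$.

Write $j=t(\Lambda)$. Lemma 5, applied to $P+Oy$, gives
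$$\varphi(y)=\sum_{\Lambda\supset P}Q^{\binom j2}\mathbf 1_\Lambda(y)$$
for $y$ outside the null set $P_E$. Since $j$ is odd and $\varphi(x)=1$, we obtain
$$-\hat\varphi(x)=\sum_{\Lambda\supset P}Q^{j(j-3)/2}\,\mathbf 1_{\Lambda^\vee}(x),\qquad -q^{-1}=\sum_{\Lambda\supset P}Q^{j(j-3)/2}\,q^{j-1}\,\mathbf 1_\Lambda(x).$$
Subtracting,
$$\sum_{\Lambda\supset P}Q^{j(j-3)/2}c_\Lambda(x)=q^{-1}-\hat\varphi(x).\tag{6}$$

**Step 2: $D_P$ as a sum of Gauss integrals.** Let $I_{a,b}$ be the probability, for Haar-random $\ell\in P$, that
$$(x+\ell,P)\subset\pi^aO\quad\text{and}\quad h(x+\ell)\in\pi^bO_F .$$
For large $a$, the first condition makes the $P_E$-component of $x+\ell$ small. Then $h(x+\ell)$ has the same valuation as the norm of the nonzero $P^\perp$-component of $x$. Thus $I_{a,b}=0$ when $a$ and $b$ are both large, uniformly in a neighbourhood of $x$.

The lattices $L'$ with $x\in L'$ and $L'\cap P_E=P$ are the lattices
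$$L'=P+Oy,\qquad y=\pi^{-k}(x+\ell),\qquad k\ge0,\quad \ell\in P/\pi^kP,$$
and each occurs once. If $L'$ is integral, then $t(L')$ is the corank of its Gram matrix modulo $\pi$. There are three cases.

| Condition | $t(L')$ | $(Q)_{t(L')-1}/(Q)_{t-2}$ |
|---|---|---|
| $(y,P)=O$ | $t-1$ | $1$ |
| $(y,P)\subset\pi O$ and $h(y)\in O_F^\times$ | $t$ | $1-Q^{t-1}$ |
| $(y,P)\subset\pi O$ and $h(y)\in\pi O_F$ | $t+1$ | $(1-Q^{t-1})(1-Q^t)$ |

Since $P/\pi^kP$ has $Q^{2kt}$ elements,
$$\frac{D_P(x)}{(Q)_{t-2}}=\sum_{k\ge0}Q^{2kt}\Big(I_{k,2k}-Q^{t-1}I_{k+1,2k}-(Q^t-Q^{2t-1})I_{k+1,2k+1}\Big).$$
Using $I_{0,0}=1$, we regroup this finite sum as
$$1+\sum_{v\ge1}(-Q^t)^v\big(I_{\lceil v/2\rceil,\,v}+Q^{-1}I_{\lceil v/2\rceil,\,v-1}\big).$$

For $v\ge0$, define
$$G_v(x)=\int_{O_F^\times}\int_P\psi\big(\pi^{-v}\epsilon\,h(x+\ell)\big)\,d\ell\,d\epsilon,$$
where $d\ell$ has total mass $1$. Replace $\ell$ by $\ell+\pi^{\lfloor v/2\rfloor}\ell'$ and average over $\ell'\in P$. The term quadratic in $\ell'$ is integral, because $h(P)\subset\pi O_F$. The linear term imposes the condition $(x+\ell,P)\subset\pi^{\lceil v/2\rceil}O$. Integrating over $\epsilon$ with (3) now gives
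$$G_v(x)=I_{\lceil v/2\rceil,\,v}+Q^{-1}I_{\lceil v/2\rceil,\,v-1}.$$
In particular, $G_v$ vanishes on a fixed neighbourhood of $x$ for all large $v$. Since $G_0(x)=1-q^{-1}$, we obtain
$$\frac{D_P(x)}{(Q)_{t-2}}=q^{-1}+\sum_{v\ge0}(-Q^t)^v\,G_v(x).\tag{7}$$

**Step 3: computing $\hat\varphi$.** Each $G_v$ is locally constant, and only finitely many are nonzero near $x$. So we can choose a small rank-one lattice $J\subset P^\perp$ such that:

- $G_v(x+z)=G_v(x)$ for all $v\ge0$ and $z\in J$;
- the lattice $M=(P\perp J)^\vee$ contains the support of $\varphi$.

Then
$$\varphi(y)=\mathbf 1_M(y)\int_{O_F}\psi(bh(y))\,db.$$

Fix $b\in O_F$ of valuation $v$. Choose a lattice $M'$ that contains $M$ and $b^{-1}(x+M^\vee)$, and whose invariants $a_i$ are all at most $-v$. By (3), and because $\sum a_i$ is odd,
$$\int_{M'}\psi(bh(y))\,dy=\prod_iq^{-a_i}Q^{a_i+v}=-Q^{nv}.$$
Write $\mathbf 1_M(y)$ as the average of $\psi(\operatorname{Tr}(\ell,y))$ over $\ell\in M^\vee$. Integrating over $M'$ and completing the square gives
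$$\int_M\psi\big(bh(y)+\operatorname{Tr}(x,y)\big)\,dy=-Q^{nv}\int_{P\perp J}\psi\big(-b^{-1}h(x+\ell)\big)\,d\ell ,$$
where $d\ell$ again has total mass $1$. This is an instance of Weil's formula for the Fourier transform of a quadratic character.

Now put $b=-\pi^v\epsilon^{-1}$ with $\epsilon\in O_F^\times$, so that $db=q^{-v}d\epsilon$. By the choice of $J$,
$$-\hat\varphi(x)=\sum_{v\ge0}Q^{nv}q^{-v}G_v(x)=\sum_{v\ge0}(-Q^t)^v\,G_v(x).$$
Together with (6) and (7), this proves the theorem. ∎

### 5.3 Cho's conjecture

Let $\mathrm{Vert}_j(L)$ be the number of vertex lattices of type $j$ that contain $L$.

Suppose $P$ has invariants $(\lambda,0,\dots,0)$. Splitting off the unimodular part shows that its integral overlattices in $P_E$ form a chain. For $\lambda\ge2$, let $P^+$ be the next member of the chain. It has invariants $(\lambda-2,0,\dots,0)$. For $\lambda\le1$, the term involving $P^+$ below is omitted.

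**Corollary 2.** *Let $L^\flat\subset V$ be integral of rank $n-1\ge1$. Let $x\neq0$ be orthogonal to $L^\flat$, with $\operatorname{val}h(x)$ greater than every invariant of $L^\flat$. Then, with $P$ ranging as in (1),*
$$\begin{aligned}\partial\mathrm{Den}(L^\flat+Ox)={}&\sum_{t(P)\le1}\big(\partial\mathrm{Den}(P+Ox)-\partial\mathrm{Den}(P^++Ox)\big)\\&+\sum_{t(P)\ge2}(Q)_{t(P)-2}\sum_{j\ge3}Q^{j(j-3)/2}\,(1-q^{j-1})\,\mathrm{Vert}_j(P+Ox).\end{aligned}$$

*Proof.* If $t(P)\le1$, applying (1) to $P$ and to $P^+$ shows that $D_P(x)$ is the stated difference.

For the other terms we use Theorem C. It suffices to show that every vertex lattice $\Lambda\supset L^\flat$ contains $x$, since then $c_\Lambda(x)=1-q^{t(\Lambda)-1}$.

Let $\beta$ be the largest invariant of $L^\flat$, and let $k=\operatorname{val}h(x)>\beta$. Write $y\in\Lambda$ as $y'+cx$ with $y'\in(L^\flat)^\vee$. We have $\operatorname{val}h(y')\ge-\beta$ and $h(y)\in O_F$. Hence $2\operatorname{val}c+k\ge-\beta$, and
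$$\operatorname{val}(y,x)=\operatorname{val}c+k\ge(k-\beta)/2>0.$$
Thus $x\in\pi\Lambda^\vee\subset\Lambda$. ∎

To compare with [C], write $A_\xi(A_\lambda)=\alpha(A_\xi,A_\lambda)/\alpha(A_\xi,A_\xi)$. As is standard, this is the number of overlattices with invariants $\xi$ of a lattice with invariants $\lambda$.

Take $n=4$, so that only $j=3$ occurs. Let $B$ be the Gram matrix of $L^\flat$. Assume that $k=\operatorname{val}h(x)$ is even, as in [C, Example 3.4], from which the conjecture is drawn. Grouping the $P$ by their invariants, Corollary 2 becomes
$$\begin{aligned}\partial\mathrm{Den}(\pi^k\oplus B)={}&A_{100}(B)\,\partial\mathrm{Den}(A_{k100})\\&+\sum_{a\ge3}A_{a00}(B)\big(\partial\mathrm{Den}(A_{ka00})-\partial\mathrm{Den}(A_{k(a-2)00})\big)\\&+(1-q^2)\sum_{a\ge b\ge1}A_{ab0}(B)\,A_{1110}(A_{kab0})\\&+(1+q)(1-q^2)\sum_{a\ge b\ge c\ge1}A_{abc}(B)\,A_{1110}(A_{kabc}).\end{aligned}$$
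This is [C, Conjecture 3.5]. The factor $1+q$, left unexplained in [C, Remark 3.6], is $(Q)_{t(P)-2}$ for $t(P)=3$. For odd $k$, Corollary 2 shows that the same formula holds once the terms for $P$ with invariants $(0,0,0)$ and $(2,0,0)$ are added.

### 5.4 Local modularity

Theorem C also gives a direct proof that the vertical part of (1) is a $(-1)$-eigenfunction of the Fourier transform. This statement is known. Li and Zhang verify it directly only for $x\perp L^\flat$ of negative valuation, and deduce the general case in the course of proving the Kudla–Rapoport conjecture [LZ, Introduction].

For a vertex lattice $\Lambda$ of type $j$ and $b\in\mathbb F_q^\times$, put $g_b(x)=\mathbf 1_{\Lambda^\vee}(x)\,\psi(bh(x))$. Then
$$c_\Lambda=q^{-1}\mathbf 1_{\Lambda^\vee}-q^{j-1}\mathbf 1_\Lambda+q^{-1}\sum_bg_b .$$
We have $\hat{\mathbf 1}_\Lambda=q^{-j}\mathbf 1_{\Lambda^\vee}$ and $\hat{\mathbf 1}_{\Lambda^\vee}=q^{j}\mathbf 1_{\Lambda}$. Completing the square and using (3) gives $\hat g_b=(-1)^jg_{-1/b}$. Since $j$ is odd, $\hat c_\Lambda=-c_\Lambda$. Hence each $D_P$ with $t(P)\ge2$ extends to a Schwartz function on $V$ with $\hat D_P=-D_P$.
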